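\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\e}{\varepsilon}
\newcommand{\pd}{\partial}
\newcommand{\nb}{\nabla}
\newcommand{\ov}{\overline}
\newcommand{\norm}[1]{\|#1\|}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\arsinh}{arsinh}

\begin{document}

\title{Asymptotics of large exterior Navier--Stokes flows\\
under a one-sided bound on the Bernoulli function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study stationary and time-periodic 3D Navier--Stokes flows outside a body,
at rest at infinity, with finite dissipation and of arbitrary size. Such a flow
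is regular and asymptotically stationary far from the body, and its mean
Bernoulli function $H$ is at most $C|x|^{-1}\log|x|$. Our main result is that a
flow which receives no energy from infinity decays like $|x|^{-1}$ if and only
if $H\le M|x|^{-2}$ for some $M$, however large. When $M$ is below a constant
independent of the body, the data and the period, the far field is a Landau
solution. We also prove \v Sver\'ak's rigidity conjecture for axisymmetric flows
with nonpositive pressure on the axis, and we obtain Landau asymptotics for weak
solutions driven by a class of periodic forces of arbitrarily large amplitude.
\end{abstract}

\section{Introduction}\label{S1}

Outside a ball, in $\Omega_0=\{x\in\R^3:|x|>R_0\}$, consider solutions of the
Navier--Stokes equations
\begin{equation}\label{NS}
\pd_tu-\Delta u+(u\cdot\nb)u+\nb p=0,\qquad \dv u=0,
\end{equation}
which have period $T$ in time and vanish at spatial infinity. Stationary
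solutions are included. The body and the forces that drive the flow lie inside
the ball, and no boundary condition is imposed on $|x|=R_0$. We write
$\T=\R/T\mathbb Z$ and denote the mean over a period by a bar.

The far field of a \emph{small} flow is well understood. Finn \cite{Finn}
constructed stationary solutions with $|u|\le C|x|^{-1}$; solutions with this
decay are called physically reasonable. Korolev and \v Sver\'ak \cite{KS} showed
that their leading term is a Landau solution $U^b$, the $(-1)$-homogeneous
stationary flow driven by the point force $b\delta_0$. Kang, Miura and Tsai
\cite{KMT} proved the same for small time-periodic flows, with
\begin{equation}\label{b.def}
b=\lim_{r\to\infty}\int_{|x|=r}
\ov{\big(pI+u\otimes u-\nb u-(\nb u)^{t}\big)}\,n\,dS,\qquad n=\frac x{|x|}.
\end{equation}
For later results on small flows see Jia and \v Sver\'ak \cite{JS}, Aoyama
\cite{Ao} and Galdi \cite{Ga2}.

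For \emph{large} data, Leray's method \cite{Le} gives solutions with finite
Dirichlet integral, and two basic questions are open even in the stationary
case. The first is whether these solutions are physically reasonable; see
\cite[Ch.~X]{Ga} and \cite{JS}. The second is \v Sver\'ak's conjecture \cite{Sv}
that a stationary solution in $\R^3\setminus\{0\}$ with $|u|\le C|x|^{-1}$ is a
Landau solution. It is known for homogeneous solutions \cite{Sv}, for small $C$
\cite{MT}, and for certain rotated or discretely self-similar solutions
\cite{SZ}. Its analogue in dimensions $n\ge4$ is proved in \cite{BGLWX}.

We show that the first question, for stationary and periodic flows alike, is
decided by an upper bound for one scalar, the mean Bernoulli function
\[
H=\ov{p+\tfrac12|u|^2}.
\]

We call $(u,p)$ a \emph{periodic D-solution} if it is a $T$-periodic suitable
weak solution of \eqref{NS} in $\R\times\Omega_0$ (see \cite{CKN,ESS}) with
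\begin{equation}\label{D}
\begin{gathered}
\nb u\in L^2(\T\times\Omega_0),\qquad \bar u\in L^6(\Omega_0),\qquad
u-\bar u\in L^\infty(\T;L^2(\Omega_0)),\\
\norm{\nb p}_{L^{3/2}(\T;L^1(B_1(x)))}\to0\quad\text{as }|x|\to\infty .
\end{gathered}
\end{equation}
Stationary solutions with finite Dirichlet integral that vanish at infinity
belong to this class. Theorem \ref{th4} gives periodic examples for arbitrary
forces. The first result holds throughout the class.

\begin{theorem}[Structure at infinity]\label{th1}
Let $(u,p)$ be a periodic D-solution.

(i) There is $R_1$ such that $u$ and all its spatial derivatives are bounded for
$|x|\ge R_1$ and tend to $0$ as $|x|\to\infty$, uniformly in $t$. The mean
pressure has a limit at infinity, which we normalize to be $0$.

(ii) With $\mu(t)=\int_{|x|=R_1}u\cdot n\,dS$ we have, uniformly in $t$,
\[
u(t,x)-\bar u(x)=\frac{\mu(t)-\bar\mu}{4\pi}\,\frac x{|x|^3}+o(|x|^{-2}).
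\]
If $\mu$ is constant, then $u-\bar u=O(|x|^{-3})$.

(iii) For large $|x|$ we have $H(x)\le C|x|^{-1}\log|x|$, and the following
limit exists:
\begin{equation}\label{Einf}
E_\infty=\lim_{r\to\infty}E(r),\qquad
E(r)=\int_{|x|=r}\big(H\,\bar u\cdot n-\pd_nH\big)\,dS .
\end{equation}
\end{theorem}

The number $E_\infty$ is the mean flux of energy to infinity. We call a periodic
D-solution a \emph{Leray solution} if $E_\infty\ge0$. This is the energy
inequality localized at infinity, and it holds for the solutions produced by
Leray's method; see \S\ref{S7}. Our main result is the following.

\begin{theorem}[Spatial asymptotics]\label{th2}
There is a function $\Lambda:(0,\infty)\to(0,\infty)$, with
$\Lambda(M)\le C\sqrt M$ for $M\le1$, with the following property. Let $(u,p)$
be a Leray solution, and suppose that for some $M>0$
\begin{equation}\label{HM}
H(x)\le M|x|^{-2}\qquad\text{for all large }|x| .
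\end{equation}

(i) Then $E_\infty=0$ and
\begin{equation}\label{PR}
\limsup_{|x|\to\infty}\ \sup_t\,|x|\,|u(t,x)|\le\Lambda(M).
\end{equation}
Conversely, if the left side of \eqref{PR} is finite, then \eqref{HM} holds for
some $M$.

(ii) For $\alpha\in(1,2)$ there is $\e_1>0$, depending only on $\alpha$, such
that if $M\le\e_1$, then
\begin{equation}\label{Landau}
\sup_t|u(t,x)-U^b(x)|=O(|x|^{-\alpha}),
\end{equation}
where $b$ is given by \eqref{b.def}.
\end{theorem}

\noindent\emph{Comments for Theorem \ref{th2}:}
\begin{enumerate}
\item Part (i) assumes no smallness, no symmetry, no rate of decay for $u$, and
no lower bound for $H$ or $p$. The function $\Lambda$ does not depend on the
body, the data or the period. As far as we know, the result is new also for
stationary flows.

\item For a Landau solution, $|x|^2H=\frac12f(f+2)$ with $f=x\cdot U^b>-2$. Thus
$H$ is positive exactly in the outgoing jet. In these terms, (i) says that a
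Leray solution can fail to be physically reasonable only by forming jets that
are stronger than every Landau jet.

\item A stationary D-solution in all of $\R^3$ has $H\le0$. Removing the
condition $E_\infty\ge0$ from (i) would therefore solve the Liouville problem.
For Liouville theorems under conditions on $H$ see \cite{KTW} and its
references. One-sided bounds on the Bernoulli function also appear in the
regularity criterion of Seregin and \v Sver\'ak \cite{SS}.

\item We do not prove that \eqref{HM} always holds, and the force $b$ in (ii) is
small. The two questions above remain open in their full generality.
\end{enumerate}

For axisymmetric flows, the smallness in Theorem \ref{th2} (ii) is needed only
for the pressure on the axis.

\begin{theorem}[Axisymmetric flows]\label{th3}
(i) Let $(U,P)$ be a smooth stationary solution of \eqref{NS} in
$\R^3\setminus\{0\}$, axisymmetric about the $x_3$-axis and possibly with swirl,
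with $\sup|x||U|<\infty$ and $P\to0$ at infinity. If $P(ze_3)+P(-ze_3)\le0$ for
all $z>0$, then $U=0$.

(ii) For $M>0$ and $\alpha\in(1,2)$ there is $\e_2>0$ with the following
property. If a Leray solution with axisymmetric $\bar u$ satisfies \eqref{HM} and
\[
\limsup_{z\to\infty}z^2\big(\bar p(ze_3)+\bar p(-ze_3)\big)\le\e_2,
\]
then \eqref{Landau} holds.
\end{theorem}

The last result provides Leray solutions for all forces. It also gives a class
of large forces for which \eqref{HM} can be verified from the data.

\begin{theorem}[Existence]\label{th4}
Let $\Omega$ be a smooth exterior domain and $f=\dv F$, where
$F,f\in L^2(\T\times\Omega)$ have bounded support. Consider \eqref{NS} in
$\Omega$ with right side $f$ and with $u|_{\pd\Omega}=0$.

(i) There is a $T$-periodic weak solution which is a Leray solution outside a
large ball.

(ii) For $\alpha\in(1,2)$ there is $\e_3=\e_3(\Omega,\alpha)>0$ such that this
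solution satisfies \eqref{Landau} whenever
\begin{equation}\label{Fsmall}
\norm{\bar F}_{L^{3/2,\infty}}+T^{-1/2}\int_0^T\norm{F(t)}_{L^2}^2\,dt\le\e_3 .
\end{equation}
\end{theorem}

\noindent\emph{Comment for Theorem \ref{th4}:} Any fixed force that acts for
$0<t<1$ and is repeated with a long enough period satisfies \eqref{Fsmall}. Such
forces are outside the small data theory of \cite{KMT}, and no regularity of the
solution near the body is claimed or needed.

\medskip
We indicate the proof of Theorem \ref{th2}. Since $H$ is a subsolution of a
drift-diffusion equation, testing with the adjoint equilibrium potential of a
ball bounds the dissipation far outside that ball. The bound involves only $M$
and the \emph{radial} velocity near the ball, and it loses a logarithm. The
radial momentum balance controls the sum of the radial kinetic energies over
dyadic scales, and this recovers exactly one logarithm. The remaining constant
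is beaten by a compactness argument, based on the fact that a Beltrami field
tangent to concentric spheres vanishes.

The ingredients have precedents. The maximum principle for $H$ goes back to
Gilbarg and Weinberger \cite{GW}. Duality for $H$ and radial multipliers were
used by Frehse and R\r u\v zi\v cka \cite{FR}, and the latter by Chae and
Constantin \cite{CC} for Beltrami flows. Lemma \ref{log} is of
Brezis--Gallouet type \cite{BG}; compare also \cite{SSSZ}. The separate
treatment of the mean and oscillating parts follows the theory of periodic flows
past a translating body \cite{GK,Ei}.

Section \ref{S2} collects preliminary results. Theorem \ref{th1} is proved in
\S\ref{S3}. Section \ref{S4} contains the estimates for the mean flow, from which
Theorem \ref{th2} is derived in \S\ref{S5}. Theorems \ref{th3} and \ref{th4} are
proved in \S\ref{S6} and \S\ref{S7}.

\medskip
\noindent\emph{Notation.} $S_r=\{|x|=r\}$, $v_n=v\cdot x/|x|$,
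$A_j=\{2^j<|x|<2^{j+1}\}$ and $\langle x\rangle=(1+|x|^2)^{1/2}$. Suprema in $t$
are essential suprema. Positive constants $c,C$ may change from line to line.

\section{Preliminaries}\label{S2}

We use the Hardy and Sobolev inequalities outside a ball. If $f\to0$ at
infinity, then
\begin{equation}\label{HS}
\norm{f/|x|}_{L^2(|x|>R)}+\norm f_{L^6(|x|>R)}\le C\norm{\nb f}_{L^2(|x|>R)},
\end{equation}
with $C$ independent of $R$.

\subsection{Local regularity}

The first lemma is the criterion of \cite{CKN}, in the form of
\cite[Lemma 2.2]{ESS}.

\begin{lemma}\label{ckn}
There are $\e_*>0$ and $C_k$ such that a suitable weak solution of \eqref{NS} in
a parabolic cylinder $Q_r$ with $r^{-2}\int_{Q_r}(|u|^3+|p|^{3/2})\le\e_*$
satisfies $|\nb^ku|\le C_kr^{-1-k}$ in $Q_{r/2}$ for all $k\ge0$.
\end{lemma}

The second concerns the stationary system
\begin{equation}\label{SNS}
-\Delta v+(v\cdot\nb)v+\nb P=g,\qquad\dv v=0 .
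\end{equation}
It follows by the usual bootstrap from the interior Stokes estimates without
pressure of \cite{ST}. No smallness is needed, because $L^6$ is subcritical.

\begin{lemma}\label{int}
If $(v,P)$ is a smooth solution of \eqref{SNS} in $B_1$ and
$\norm v_{L^6(B_1)}+\norm g_{L^\infty(B_1)}\le a\le a_0$, then
\[
\norm v_{C^{1,1/2}(B_{1/2})}+\norm{P-P(0)}_{C^{0,1/2}(B_{1/2})}\le C(a_0)\,a .
\]
\end{lemma}

Rescale this estimate and sum the oscillations of $P$ over dyadic annuli. If
$P\to0$ at infinity and $a\le a_0$, we get, for large $|x|$,
\begin{equation}\label{vtoP}
|x||v|+|x|^3|g|\le a\quad\Longrightarrow\quad
|x|^2\big(|\nb v|+|P|\big)\le C(a_0)\,a .
\end{equation}

\subsection{A logarithmic capacity estimate}

\begin{lemma}\label{log}
Let $\theta$ be a Lipschitz function on $\{|x|\ge\rho/2\}$ with bounded support.
Suppose that $|\nb\theta|\le K/\rho$ for $\rho/2\le|x|\le\rho$, and that
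$\max_{S_r}\theta\ge\frac12$ for all $r\in[\rho/2,\rho]$. Then
\[
\int_{|x|>\rho/2}|\nb\theta|^2\,dx\ge\frac{c\,\rho}{\log(2+K)} .
\]
\end{lemma}

\begin{proof}
By scaling, let $\rho=1$. On each sphere $S_r$, $\frac12\le r\le1$, we have
$\theta\ge\frac14$ on a cap of area $c(2+K)^{-2}$. The two-dimensional Sobolev
inequality $\norm\theta_{L^q(S_r)}\le C\sqrt q\,\norm\theta_{H^1(S_r)}$, with
$q=2+\log(2+K)$, gives $\norm\theta_{H^1(S_r)}^2\ge c/q$. Integrate in $r$ and
use \eqref{HS}.
\end{proof}

\subsection{The periodic Stokes system}

The fundamental tensor $\mathcal S$ of the nonstationary Stokes system satisfies
$|\pd_t^k\nb^l\mathcal S|\le C(|x|+\sqrt t)^{-3-l-2k}$; see \cite{So}. For
$0<t<T$ put
\[
\mathcal K(t,x)=\sum_{m\ge0}\Big(\mathcal S(t+mT,x)
-\frac1T\int_{mT}^{(m+1)T}\mathcal S(s,x)\,ds\Big).
\]
Bounding each term by the integral of $|\pd_s\mathcal S|$, or by the triangle
inequality, we get
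\begin{equation}\label{Kest}
|\nb^l\mathcal K(t,x)|\le C|x|^{-3-l},\qquad
\int_0^T|\nb^l\mathcal K(t,x)|\,dt\le C|x|^{-1-l}.
\end{equation}
Let $\mathbb P$ be the Helmholtz projection in $\R^3$. Suppose that
$z\in L^2(\T\times\R^3)$ has zero time mean and solves
\[
\pd_tz-\Delta z+\nb\pi=f_1+\dv G_1,
\]
where $f_1\in L^1(\T\times\R^3)$ and $G_1\in L^2(\T\times\R^3)$ have zero time
mean. Comparing Fourier transforms in $(t,x)$ gives
\begin{equation}\label{rep}
\mathbb Pz=\mathcal K*f_1+\nb\mathcal K*G_1,
\end{equation}
with convolution on $\T\times\R^3$.

\subsection{Small stationary flows}

We use two known results. The first is the stationary case of
\cite[Theorem 1.2]{KMT}, which extends \cite{KS}.

\begin{lemma}\label{small}
For $\alpha\in(1,2)$ there is $\e>0$ such that the following holds. If $(v,P)$
solves \eqref{SNS} for $|x|>1$ and
\[
\sup_{|x|>1}|x|^{2+\alpha}|g|+\norm v_{L^{3,\infty}(|x|>1)}
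+\sup_{1<|x|<2}\big(|v|+|\nb v|+|P|\big)\le\e,
\]
then $v-U^b=O(|x|^{-\alpha})$, where $b$ is the limit \eqref{b.def} for $(v,P)$.
\end{lemma}

The second combines the existence and uniqueness theorems of Kozono and Yamazaki
\cite{KY1,KY2}. It is needed only for Theorem \ref{th4} (ii).

\begin{lemma}\label{KY}
Let $\Omega$ be a smooth exterior domain, and let $G\in L^2(\Omega)$ be
sufficiently small in $L^{3/2,\infty}(\Omega)$. If $v\in\dot H^1_0(\Omega)$ is a
weak solution of \eqref{SNS} with $g=\dv G$ and
$\norm{\nb v}_2^2\le-(G,\nb v)$, then
$\norm v_{L^{3,\infty}}\le C\norm G_{L^{3/2,\infty}}$.
\end{lemma}

\section{Reduction to the mean flow}\label{S3}

In this section we prove Theorem \ref{th1}. Constants may depend on the
solution. From now on
\[
v=\bar u,\qquad w=u-v,\qquad\omega=\curl v .
\]

\noindent\emph{Proof of part (i).} Fix $r>0$. By \eqref{D} we have $v\in L^6$ and
$w\in L^3(\T\times\Omega_0)$. Let $p_{x,r}(t)$ be the average of $p$ over
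$B_r(x)$. By \eqref{D} and the Sobolev--Poincar\'e inequality,
\[
\int_{\T\times B_r(x)}\big(|u|^3+|p-p_{x,r}|^{3/2}\big)\to0
\qquad(|x|\to\infty).
\]
Lemma \ref{ckn} gives $|\nb^ku(t,x)|\le C_kr^{-1-k}$ for large $|x|$. Since $r$
is arbitrary, the assertions on $u$ follow.

Next, $\nb\bar p=\Delta v-\ov{(u\cdot\nb)u}$ tends to $0$, and
$-\Delta\bar p=\pd_i\pd_j\ov{u_iu_j}$ with $\ov{u\otimes u}\in L^3(|x|>R_1)$. By
the Calder\'on--Zygmund theorem, $\bar p=p_1+p_2$ with $p_1\in L^3$ and $p_2$
harmonic for large $|x|$. The mean value property gives $\nb p_2\to0$, so $p_2$
has a limit. The function $p_1$ is then Lipschitz near infinity and belongs to
$L^3$, so it tends to $0$.

\medskip
\noindent\emph{Proof of part (ii).} Let $R\ge R_1+1$, and let $\zeta$ be a radial
cut-off function at scale $R$, equal to $0$ for $|x|\le R$ and to $1$ for
$|x|\ge2R$. Put
\[
G=v\otimes w+w\otimes v+w\otimes w-\ov{w\otimes w}.
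\]
Then
\[
\pd_t(\zeta w)-\Delta(\zeta w)+\nb\big(\zeta(p-\bar p)\big)=f_1-\dv(\zeta G),
\]
where $f_1\in L^1$ has zero time mean and is supported in $R\le|x|\le2R$. Also
$\mathbb P(\zeta w)=\zeta w+\nb\eta$, where $\eta$ is the Newtonian potential of
$w\cdot\nb\zeta$, and $\int w\cdot\nb\zeta\,dx=\mu-\bar\mu$. By \eqref{rep} and
\eqref{Kest}, for $|x|\ge4R$,
\begin{equation}\label{wrep}
w=\frac{\mu-\bar\mu}{4\pi}\frac x{|x|^3}+O(|x|^{-3})-\nb\mathcal K*(\zeta G),
\end{equation}
and the spatial derivatives of the $O$-term are also $O(|x|^{-3})$.

For $|x|\ge R$ let
\[
Y(x)=\sup_t\sum_{l\le2}|\nb^lw(t,x)|,\qquad
\sigma(x)=\sup_t\sum_{l\le2}|\nb^lu(t,x)|,
\]
and let $Y=\sigma=0$ for $|x|<R$. Then
$\sum_{l\le2}|\nb^l(\zeta G)|\le C\sigma Y$. Let $a=2$, or $a=3$ if $\mu$ is
constant. Since $Y$ is bounded, \eqref{wrep} and \eqref{Kest} give
\[
Y\le C_R\langle x\rangle^{-a}+C\,k*(\sigma Y),\qquad
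k(x)=\min(|x|^{-2},|x|^{-4}),
\]
with $C$ independent of $R$. We have $k\in L^1$ and
$k*\langle x\rangle^{-a}\le C\langle x\rangle^{-a}$. By (i), $\sup\sigma$ is as
small as we wish when $R$ is large. Iterating the inequality then yields
$Y\le C\langle x\rangle^{-a}$. Since $\sigma\to0$, it follows that
$k*(\sigma Y)=o(|x|^{-2})$. This proves (ii). The first term in \eqref{wrep} is
curl free, so we also have
\begin{equation}\label{curlw}
|\curl w|+|\nb\curl w|=o(|x|^{-2}).
\end{equation}

\medskip
\noindent\emph{Proof of part (iii).} Averaging \eqref{NS} in time shows that $v$
solves \eqref{SNS} for $|x|>R_1$, with
\[
P=\bar p+\tfrac12\ov{|w|^2},\qquad g=\ov{w\times\curl w},\qquad
H=P+\tfrac12|v|^2 .
\]
By \eqref{curlw},
\begin{equation}\label{gest}
|g|+|\dv g|=o(|x|^{-4}).
\end{equation}
The system \eqref{SNS} can be written as
\begin{equation}\label{gradH}
\nb H=v\times\omega+\Delta v+g .
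\end{equation}
Taking its divergence, and its scalar product with $v$, we obtain
\begin{equation}\label{Heq}
\Delta H-v\cdot\nb H=|\omega|^2+h,\qquad h=\dv g-v\cdot g=o(|x|^{-4}).
\end{equation}
The right side is integrable. Hence the limit \eqref{Einf} exists, and
\begin{equation}\label{Er}
E(r)=E_\infty+\int_{|x|>r}\big(|\omega|^2+h\big)\,dx .
\end{equation}

Now let $\zeta$ be a nonnegative cut-off function, vanishing near $\{|x|\le R_1\}$
and equal to $1$ for $|x|\ge2R_1$. For $k>0$ put $\theta_k=\min\{(H-k)_+,k\}$.
This function has bounded support, since $H\to0$. We have
$\theta_k\nb H=\nb\Theta_k$ with $0\le\Theta_k\le kH_+$. Multiplying \eqref{Heq}
by $\zeta\theta_k$ gives
\begin{equation}\label{thk}
\int\zeta|\nb\theta_k|^2=-\int\theta_k\nb\zeta\cdot\nb H
+\int\Theta_k\,v\cdot\nb\zeta-\int\zeta\theta_k\big(|\omega|^2+h\big)\le Ck .
\end{equation}
Let $\rho=|x_0|$ be large, and suppose that $H(x_0)=4k$ with $k\ge1/\rho$.

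Assume first that $H\le2k$ on some sphere $S_r$ with $\rho/2\le r\le\rho$. Let
$\vartheta=(H-2k)_+$ for $|x|>r$, and $\vartheta=0$ for $|x|\le r$. Multiplying
\eqref{Heq} by $\vartheta$ gives $\norm{\nb\vartheta}_2^2\le\int|h|\vartheta$,
so
\[
\norm\vartheta_6\le C\norm h_{L^{6/5}(|x|>r)}\le C\rho^{-3/2}.
\]
On the other hand $\vartheta(x_0)=2k$ and $|\nb\vartheta|\le C$, so
$\norm\vartheta_6\ge ck^{3/2}$. Thus $k\le C/\rho$.

Otherwise Lemma \ref{log} applies to $\theta_k/k$, with $K\le C\rho^2$. Together
with \eqref{thk} it gives $c\rho/\log\rho\le C/k$. In both cases
$k\le C\rho^{-1}\log\rho$. \qed

\section{Estimates for the mean flow}\label{S4}

In this section $(u,p)$ is a Leray solution satisfying \eqref{HM}. We measure
the mean flow by the scale-invariant quantities
\[
N_j=2^j\!\int_{|x|>2^j}\!|\nb v|^2,\qquad
W_j=2^j\!\int_{|x|>2^j}\!|\omega|^2,\qquad
q_j=1+\int_{A_j}\big(v_n^2+2|H|\big)\frac{dx}{|x|}.
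\]
All statements are for $j\ge j_0$, where $j_0$ may depend on the solution and on
$M$. \emph{The constants do not depend on the solution.} Clearly
$W_{j+1}\le2W_j$.

\subsection{Velocity and vorticity}

\begin{lemma}\label{NW}
We have
\[
N_{j+1}\le\tfrac12N_j+8W_j,\qquad
\sup_{|x|\ge2^{j+1}}|v|\le C2^{-j}(1+N_j).
\]
\end{lemma}

\begin{proof}
Let $R=2^j$ and $a=\norm\omega_{L^2(|x|>R)}$. The field
$v_1=\curl(-\Delta)^{-1}(\omega1_{|x|>R})$ belongs to $L^6$ and satisfies
$\norm{\nb v_1}_2\le a$. The difference $v_2=v-v_1$ is harmonic and divergence
free for $|x|>R$, and it vanishes at infinity. Its expansion in spherical
harmonics has no term $c/|x|$, because $\dv v_2=0$. Hence
$\int_{|x|>2R}|\nb v_2|^2\le\frac18\int_{|x|>R}|\nb v_2|^2$, and
\[
\norm{\nb v}_{L^2(|x|>2R)}\le(1+8^{-1/2})\,a+8^{-1/2}\norm{\nb v}_{L^2(|x|>R)}.
\]
Squaring gives the first estimate.

For $|x|\ge2R$ let $r=R/(1+N_j)$. By \eqref{HS},
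$r\norm v_{L^6(B_r(x))}^2\le C$. By \eqref{gest}, $r^3|g|\le1$ in $B_r(x)$. The
rescaled Lemma \ref{int} gives $|v(x)|\le C/r$.
\end{proof}

\subsection{The adjoint equilibrium potential}

The next proposition is where the condition $E_\infty\ge0$ is used.

\begin{proposition}\label{alt}
There is an absolute constant $C$ such that, for $j\ge j_0$, $m\ge3$ and
$i=j+m$, at least one of the following inequalities holds:
\begin{equation}\label{alt.eq}
W_i\le CM\,2^m\sqrt{q_j},\qquad\qquad
2^m\le C\sqrt{q_j}\,\log(2+N_{i-3}).
\end{equation}
\end{proposition}

\begin{proof}
Let $R=2^j$ and $\rho=2^i$. Choose $R'\ge4\rho$ so large that $|H|\le MR^{-2}$ on
$S_{R'}$. Let $\theta$ solve
\[
\Delta\theta+v\cdot\nb\theta=0\quad(R<|x|<R'),\qquad
\theta|_{S_R}=1,\qquad\theta|_{S_{R'}}=0,
\]
and extend it by $0$ to $|x|>R'$. By the maximum principle, $0\le\theta\le1$, the
function $\max_{S_r}\theta$ is nonincreasing in $r$, and $\pd_n\theta\le0$ on both
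boundary spheres.

\emph{Step 1: the flux of $\theta$.} Put $\kappa=\int_{S_R}|\pd_n\theta|$ and
$\kappa'=\int_{S_{R'}}|\pd_n\theta|$. Recall that $\int_{S_r}v_n=\bar\mu$ for
all $r$. Test the equation with $1$, with $\theta$, and with
$\chi=(2-|x|/R)_+$. This gives
\[
\kappa'=\kappa-\bar\mu,\qquad
\norm{\nb\theta}_2^2=\kappa-\frac{\bar\mu}2,\qquad
\kappa=\bar\mu+\int\nb\chi\cdot\nb\theta+\int\theta\,v\cdot\nb\chi .
\]
Both $|\bar\mu|$ and the last integral are at most
$R^{-1}\int_{A_j}|v_n|\le CR\sqrt{q_j}$. Also $\norm{\nb\chi}_2^2\le CR$.
Therefore
\begin{equation}\label{cap}
\kappa+\kappa'+\norm{\nb\theta}_2^2\le CR\sqrt{q_j}.
\end{equation}

\emph{Step 2: duality.} By \eqref{Heq},
\[
\dv\big(\theta\nb H-H\nb\theta-\theta Hv\big)=\theta\big(|\omega|^2+h\big).
\]
Integrating over $R<|x|<R'$, we get
\[
\int\theta\big(|\omega|^2+h\big)
=E(R)-\int_{S_R}H|\pd_n\theta|+\int_{S_{R'}}H|\pd_n\theta| .
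\]
Combined with \eqref{Er}, this gives
\begin{equation}\label{dual}
E_\infty+\int_{|x|>R}(1-\theta)\big(|\omega|^2+h\big)
=\int_{S_R}H|\pd_n\theta|-\int_{S_{R'}}H|\pd_n\theta| .
\end{equation}
On $S_R$ only the upper bound \eqref{HM} is needed. We may assume
$\int_{|x|>R}|h|\le M/R$. Since $E_\infty\ge0$, \eqref{cap} and \eqref{dual}
yield
\begin{equation}\label{diss}
\int_{|x|>R}(1-\theta)|\omega|^2\le CM\sqrt{q_j}\,R^{-1}.
\end{equation}

\emph{Step 3: the alternative.} If $\max_{S_\rho}\theta\le\frac12$, then
$\theta\le\frac12$ for $|x|\ge\rho$, and \eqref{diss} gives the first inequality
in \eqref{alt.eq}.

Otherwise $\max_{S_r}\theta\ge\frac12$ for all $r\in[R,\rho]$. By Lemma
\ref{NW}, $|v|\le C(1+N_{i-3})/\rho$ for $|x|\ge\rho/4$. Interior estimates on
balls of radius $c\rho/(1+N_{i-3})$ give $|\nb\theta|\le C(1+N_{i-3})/\rho$ for
$\rho/2\le|x|\le\rho$. Lemma \ref{log} and \eqref{cap} now give the second
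inequality.
\end{proof}

\subsection{The radial momentum balance}

Define
\[
V(r)=\int_{S_r}\big(v_n^2+P\big)\,dS
=\int_{S_r}\Big(H+v_n^2-\frac12|v|^2\Big)\,dS .
\]
By \eqref{SNS},
\[
\dv(v_nv+Pn)=\frac{|v|^2-v_n^2+2P}{|x|}+(\Delta v+g)\cdot n .
\]
The flux of $\Delta v=-\curl\omega$ through a sphere vanishes. Using
\eqref{gest}, we obtain
\begin{equation}\label{vir}
rV'(r)=\int_{S_r}\big(2H-v_n^2\big)\,dS+o(r^{-1}).
\end{equation}

We draw two consequences. First,
$rV'-2V=\int_{S_r}(|v|^2-3v_n^2)+o(r^{-1})$, and $V/r^2\to0$. Integrating from
infinity and using \eqref{HS}, we get
\begin{equation}\label{Vbd}
|V(r)|\le Cr\int_{|x|>r}|\nb v|^2+o(r^{-1}).
\end{equation}
This estimate holds for every periodic D-solution. Second, by \eqref{HM},
\[
(rV)'=\int_{S_r}\Big(3H-\frac12|v|^2\Big)+o(1)\le12\pi M+o(1).
\]
Hence
\[
\Phi_j:=13\pi M-V(2^j)\ge0\qquad(j\ge j_0).
\]

\begin{proposition}\label{Phi}
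With $C$ depending only on $M$, and $C_\delta$ only on $M$ and $\delta$,
\begin{gather}
\Phi_j\le C(1+N_j),\qquad\qquad q_j\le\Phi_{j+1}-\Phi_j+C,\label{Phi1}\\
\Phi_j\le\delta\,W_j+C_\delta\,q_j\qquad\text{for every }\delta>0.\label{Phi2}
\end{gather}
\end{proposition}

The small factor in \eqref{Phi2} comes from the following lemma. Let
$A=\{1<|x|<2\}$ and $A'=\{\frac54<|x|<\frac74\}$.

\begin{lemma}\label{Belt}
For every $\delta>0$ there is $C_\delta$ such that all smooth solutions of
\eqref{SNS} in $\bar A$ with $|g|\le1$ satisfy
\[
\int_{A'}|v|^2\le\delta\int_A\big(|v|^2+|\omega|^2\big)
+C_\delta\Big(1+\int_A\big(v_n^2+|H|\big)\Big).
\]
\end{lemma}

\begin{proof}
Suppose that, for some $\delta$, solutions $v^k$ violate the inequality with
$C_\delta=k$. Let $a_k=\norm{v^k}_{L^2(A')}$, so that $a_k\to\infty$, and let
$z^k=v^k/a_k$. Then $z^k$ and $\curl z^k$ are bounded in $L^2(A)$, and
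$\dv z^k=0$. Thus $z^k$ is bounded in $H^1_{loc}(A)$. A subsequence converges to
some $z$, weakly in $H^1_{loc}$ and strongly in $L^2_{loc}$, and
$\norm z_{L^2(A')}=1$.

Moreover $z^k\cdot n\to0$ in $L^2(A)$ and $H^k/a_k^2\to0$ in $L^1(A)$. Dividing
\eqref{gradH} by $a_k^2$ and passing to the limit, we find
\[
z\times\curl z=0,\qquad\dv z=0,\qquad z\cdot n=0 .
\]
Where $z\ne0$, the vector $\curl z$ is parallel to $z$, so $n\cdot\curl z=0$. On
the set $\{z=0\}$ we have $\nb z=0$ almost everywhere. Hence, on almost every
sphere $S_r$, the field $z$ is an $H^1$ tangent field whose surface divergence
and surface curl vanish. There are no nonzero harmonic one-forms on the sphere,
so $z=0$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Phi}]
The first inequality in \eqref{Phi1} follows from \eqref{Vbd}. For the second,
integrate \eqref{vir} against $dr/r$ over $[2^j,2^{j+1}]$, and use
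$-2H=2|H|-4H_+$ and \eqref{HM}.

By \eqref{vir} we also have $|V(r)-V(2^j)|\le q_j$ for $2^j\le r\le2^{j+1}$. Let
$\tilde v(x)=2^jv(2^jx)$. Integrate the second expression for $V$ over the radii
that correspond to $A$ and to $A'$. This gives
\[
\int_A|\tilde v|^2\le C(\Phi_j+q_j),\qquad
\Phi_j\le C\int_{A'}|\tilde v|^2+Cq_j .
\]
Lemma \ref{Belt}, applied to $\tilde v$, yields
$\Phi_j\le C\delta(\Phi_j+W_j)+C_\delta q_j$. Taking $\delta$ small and renaming
it proves \eqref{Phi2}.
\end{proof}

\section{Spatial asymptotics}\label{S5}

In this section we prove Theorem \ref{th2}. The main step is the following
bound.

\begin{proposition}\label{main}
If a Leray solution satisfies \eqref{HM}, then $\limsup_{j\to\infty}W_j\le C(M)$.
\end{proposition}

\begin{proof}
Constants depend only on $M$. Let $X_0$ be large, to be fixed in terms of $M$,
and suppose that $\limsup W_j>2X_0$. Then there are $j_1\ge j_0$ and arbitrarily
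large integers $s$ such that
\begin{equation}\label{rec}
X:=W_s\ge X_0,\qquad W_i\le2X\quad(j_1\le i\le s).
\end{equation}
Indeed, if the upper limit is infinite, take running maxima. If it equals
$W_*<\infty$, choose $j_1$ with $W_i\le\frac32W_*$ for $i\ge j_1$, and take $s$
with $W_s\ge\frac34W_*$.

Put
\[
L=\log X,\qquad\ell=\lfloor L/10\rfloor,\qquad I=\{s,s+1,\dots,s+\ell\}.
\]
Since $W_s=o(2^s)$, we have $L\le0.7s$ for large $s$. We may therefore assume
$s-L\ge j_1$.

For $i\in I$ we have $W_i\le2^\ell X\le X^{1.1}$. By Lemma \ref{NW} and
\eqref{rec}, if $s$ is large, then $N_i\le33X$ for $s-3\le i\le s$, and
$N_i\le CX^{1.1}$ for $i\in I$. In particular
\begin{equation}\label{logN}
\log(2+N_{i-3})\le2L\qquad(i\in I).
\end{equation}

\emph{Step 1: an upper bound for the dissipation over $I$.} Let $i\in I$ satisfy
$W_i\ge X^{1/2}$. Define the integer $m_i$ by
\[
4^{m_i}\le LW_i<4^{m_i+1}.
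\]
For large $X_0$ we have $\ell+3\le m_i\le L$. Hence $j=i-m_i$ satisfies
$s-L\le j<s$. By Proposition \ref{alt} and \eqref{logN},
\[
q_j\ge c\min\big(4^{-m_i}W_i^2,\ 4^{m_i}L^{-2}\big)\ge c\,W_i/L .
\]
Fix $j$. The indices $i$ with $i-m_i=j$ satisfy $4^{i-j}\le LW_i<4^{i-j+1}$. The
sum of the corresponding $W_i$ is therefore at most a constant times its largest
term, hence at most $CLq_j$. Summing over $j$ and using \eqref{Phi1}, we obtain
\[
\sum_{i\in I}W_i\le LX^{1/2}+CL\sum_{s-L\le j<s}q_j
\le LX^{1/2}+CL(\Phi_s+L).
\]
The left side is at least $X$. For large $X_0$, the terms $LX^{1/2}$ and $CL^2$
can be absorbed, and so
\begin{equation}\label{sumW}
X\le\sum_{i\in I}W_i\le CL\,\Phi_s .
\end{equation}
In particular $\Phi_s\ge L^2$.

\emph{Step 2: a lower bound.} By Lemma \ref{NW}, \eqref{Phi1} and \eqref{sumW},
\[
\sum_{i\in I}\Phi_i\le C\sum_{i\in I}(1+N_i)
\le C\Big(L+N_s+\sum_{i\in I}W_i\Big)\le CL\,\Phi_s .
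\]
Hence there is an integer $k\in[\ell/2,\ell]$ with $\Phi_{s+k}\le C\Phi_s$. By
\eqref{Phi1},
\[
\sum_{s\le i<s+k}q_i\le\Phi_{s+k}+CL\le C\Phi_s,\qquad
\Phi_i\ge\Phi_s-CL\ge\tfrac12\Phi_s\quad(i\in I).
\]
Now sum \eqref{Phi2} over $s\le i<s+k$ and use \eqref{sumW}. Since $k\ge L/40$,
\[
\frac L{80}\,\Phi_s\le\delta\sum_{i\in I}W_i+C_\delta\sum_{s\le i<s+k}q_i
\le C\delta L\,\Phi_s+CC_\delta\Phi_s ,
\]
with $C$ independent of $\delta$. Choose $\delta$ with $C\delta\le1/160$. Then
$L\le C(M)$, which is false if $X_0$ is large enough.
\end{proof}

\noindent\emph{Proof of Theorem \ref{th2}.} By Proposition \ref{main} and Lemma
\ref{NW}, we have $\limsup N_j\le C(M)$ and $\limsup|x||v|\le C(M)$. Since
$w=O(|x|^{-2})$, this proves \eqref{PR}. The converse statement follows from
\eqref{vtoP}. By \eqref{vtoP} we also have $H=O(|x|^{-2})$. Let $\phi_R$ be a
radial cut-off function at scale $R$, equal to $0$ for $|x|\le R$ and to $1$ for
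$|x|\ge2R$. Then
\begin{equation}\label{Elim}
E_\infty=\lim_{R\to\infty}\int\phi_R'(r)E(r)\,dr
=\lim_{R\to\infty}\int H\big(\Delta\phi_R+v\cdot\nb\phi_R\big)\,dx,
\end{equation}
and the last integral is $O(1/R)$. Thus $E_\infty=0$.

Now let $M\le1$. The case $M=1$ and \eqref{Phi1} show that $N_j+q_j\le C$ for
large $j$, with an absolute constant. For a sufficiently large absolute value of
$m$, the second inequality in \eqref{alt.eq} therefore fails. The first gives
$\limsup W_j\le CM$, and then $\limsup N_j\le CM$ by Lemma \ref{NW}. By
\eqref{HS}, Lemma \ref{int} and \eqref{vtoP},
\[
|x||v|+|x|^2\big(|\nb v|+|P|\big)\le C\sqrt M\qquad\text{for large }|x| .
\]
This gives $\Lambda(M)\le C\sqrt M$.

Finally, let $M$ be small and $R$ large. By the last estimate and \eqref{gest},
Lemma \ref{small} applies to $Rv(Rx)$, $R^2P(Rx)$ and $R^3g(Rx)$. Hence
$v-U^b=O(|x|^{-\alpha})$. Since $w=O(|x|^{-2})$, the vector $b$ is the one in
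\eqref{b.def}, and \eqref{Landau} follows. \qed

\section{Axisymmetric flows}\label{S6}

In this section we prove Theorem \ref{th3}. We use cylindrical coordinates
$(r,\varphi,z)$ and write $\rho=|x|$.

Let $\mathcal A_a$ be the set of smooth axisymmetric stationary solutions in
$\R^3\setminus\{0\}$ with $|U|\le a/\rho$ and $P\to0$ at infinity. By interior
estimates \cite{ST}, its elements satisfy $|\nb^kU|\le C\rho^{-1-k}$ and
$|\nb^kP|\le C\rho^{-2-k}$, with $C=C(a,k)$. Thus $\mathcal A_a$ is invariant
under scaling and compact in $C^\infty_{loc}(\R^3\setminus\{0\})$.

\medskip
\noindent\emph{Proof of part (i).} We first remove the swirl, by an argument in
the spirit of \cite{KNSS}. The function $\Gamma=rU_\varphi$ satisfies
$|\Gamma|\le ar/\rho$ and
\[
\Delta\Gamma-\frac2r\,\pd_r\Gamma=U\cdot\nb\Gamma .
\]
Suppose that $\sup|\Gamma|>0$. Rescaling a maximizing sequence to the unit sphere
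gives an element of $\mathcal A_a$ for which $|\Gamma|$ attains a positive
maximum off the axis. By the strong maximum principle this $\Gamma$ is constant.
That is impossible, since it vanishes on the axis. Hence $U_\varphi=0$.

Off the axis, consider the field
\[
\xi=\frac\rho r\,e_r-\arsinh\Big(\frac zr\Big)e_z .
\]
It is a scale-invariant counterpart of the multiplier $e_r/r$ used for the Euler
equations in \cite{JX}. We have
\[
\pd_r\xi_r=-\frac{z^2}{r^2\rho},\qquad
\pd_z\xi_r=\pd_r\xi_z=\frac z{r\rho},\qquad
\pd_z\xi_z=-\frac1\rho,\qquad\frac{\xi_r}r=\frac\rho{r^2}.
\]
Thus $\dv\xi=0$ and $\curl\xi=0$. The field
$J=(U\cdot\xi)U+P\xi+(\curl U)\times\xi$ therefore satisfies
\[
\dv J=U\cdot(U\cdot\nb)\xi=-\frac{(zU_r-rU_z)^2}{r^2\rho}.
\]
Near the axis, $U_r$ and $\curl U$ are $O(r)$. Hence $rJ_r\to|z|P(ze_3)$ as
$r\to0$, and $J\cdot n$ has at most a logarithmic singularity on spheres. The
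flux $\mathcal I(\rho)=\int_{S_\rho}J\cdot n$ is bounded, by scale invariance.
Apply the divergence theorem outside a thin cylinder around the axis and let its
radius tend to $0$. This gives
\begin{equation}\label{mono}
\mathcal I(\rho_2)-\mathcal I(\rho_1)
+\int_{\rho_1<|x|<\rho_2}\frac{(zU_r-rU_z)^2}{r^2\rho}\,dx
=2\pi\int_{\rho_1}^{\rho_2}z\big(P(ze_3)+P(-ze_3)\big)\,dz .
\end{equation}

The right side is nonpositive, so the volume integral converges over all of
$\R^3$. This integral is scale invariant. Consequently, every limit of
$\lambda U(\lambda x)$, as $\lambda\to0$ or $\lambda\to\infty$, is a purely
radial field. A divergence-free radial field has the form $f(n)\,n/\rho^2$, and
the bound $a/\rho$ near the origin forces $f=0$. All these limits therefore
vanish, and $\mathcal I(\rho)\to0$ as $\rho\to0$ and as $\rho\to\infty$. By
\eqref{mono}, $U$ itself is purely radial. Hence $U=0$.

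\medskip
\noindent\emph{Proof of part (ii).} Let $a=\Lambda(M)$ and $0<\delta<1$. We claim
that there is $\e>0$ such that each $(U,P)\in\mathcal A_a$ with
\begin{equation}\label{axis}
z^2\big(P(ze_3)+P(-ze_3)\big)\le\e\qquad(z>0)
\end{equation}
satisfies $|U|\le\delta/\rho$. If not, take counterexamples with $\e\to0$,
rescaled so that $\max_{S_1}|U|\ge\delta$. A subsequence converges to a nonzero
solution, which contradicts (i).

Take $\e_2=\e$. By Theorem \ref{th2} (i), Lemma \ref{int} and \eqref{vtoP}, the
pairs $(Rv(Rx),R^2P(Rx))$ are precompact, as $R\to\infty$, for locally uniform
convergence in $\R^3\setminus\{0\}$. Their limits belong to $\mathcal A_a$. They
satisfy \eqref{axis}, because $P-\bar p=O(|x|^{-4})$. Hence
$\limsup|x||v|\le\delta$. By \eqref{vtoP}, $H\le C\delta|x|^{-2}$ for large
$|x|$. For small $\delta$, Theorem \ref{th2} (ii) applies. \qed

\section{Existence of periodic Leray solutions}\label{S7}

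In this section we prove Theorem \ref{th4}. Put $d=\ov{\norm F_2^2}$.

\subsection{Construction}

For $0<\e<1$, let $J_\e u$ be the spatial mollification of the zero extension of
$u$. Consider
\begin{equation}\label{app}
\pd_tu+\e u-\Delta u+(J_\e u\cdot\nb)u+\nb p=f,\qquad\dv u=0,\qquad
u|_{\pd\Omega}=0 .
\end{equation}
The initial value problem is uniquely solvable in $L^2_\sigma(\Omega)$. The
period map is weakly continuous on bounded sets. Because of the damping, it maps
a large ball into itself. The Schauder--Tychonoff theorem gives a periodic
solution $u=v+w$, with $v=\bar u$. This solution is strong, and the energy
identity gives
\[
\ov{\norm{\nb u}_2^2}+\e\,\ov{\norm u_2^2}\le d .
\]

Let $K=\ov{\norm w_2^2}$, and let $Z$ be the periodic primitive of $w$ in time
with zero mean. Then $\norm Z_2\le T\sqrt K$ and $\norm{\nb Z}_2\le T\sqrt d$.
Multiply \eqref{app} by $Z$ and average in time. The terms $\e u$ and $\Delta u$
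drop out by periodicity, and we get
\[
K=\ov{\big((J_\e u\cdot\nb)u,Z\big)}+\ov{(F,\nb Z)}
\le CTd^{5/4}K^{1/4}+Td .
\]
Hence
\begin{equation}\label{Kbd}
K\le C\big(Td+T^{4/3}d^{5/3}\big).
\end{equation}

Next subtract from \eqref{app} its time mean, and multiply by $w$. Since
$((J_\e u\cdot\nb)w,w)=0$,
\[
\frac d{dt}\norm w_2^2\le2\norm{F-\bar F}_2\norm{\nb w}_2
+C\big(\sqrt d\,\norm{\nb u}_2+d\big)\norm w_2^{1/2}\norm{\nb w}_2^{1/2}.
\]
The right side is bounded in $L^1(\T)$, uniformly in $\e$. Together with
\eqref{Kbd}, this bounds $w$ in $L^\infty(\T;L^2)$.

It follows that $(J_\e w\cdot\nb)u$ is bounded in $L^{3/2}(\T;L^{9/8})$, and that
$(J_\e v\cdot\nb)u$ is bounded in $L^2(\T;L^{3/2})$. Multiply $w$ by a cut-off
function in time, and apply maximal regularity for the Stokes system on a finite
interval \cite{GS}. This bounds $\pd_tw$ and $\nb(p-\bar p)$ in
$L^{3/2}(\T;L^{9/8}+L^2)$. The mean equation bounds $\bar p$, modulo constants,
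in $L^2_{loc}$.

As $\e\to0$, a subsequence of the velocities converges strongly in $L^3_{loc}$,
and the normalized pressures converge weakly in $L^{3/2}_{loc}$. The limit is a
periodic suitable weak solution with the same bounds. Interior Stokes estimates
for the mean equation give $\norm{\nb\bar p}_{L^1(B_1(x))}\to0$ as
$|x|\to\infty$. Thus \eqref{D} holds outside a large ball, and Theorem \ref{th1}
applies. Here $\mu=0$, so $w=O(|x|^{-3})$.

\subsection{The energy flux}

Let $\phi_R$ be as in \eqref{Elim}, with $R$ large. The approximate solutions
have finite energy, so \eqref{app} may be tested with $\phi_Ru$. We discard the
nonnegative terms and let $\e\to0$. The result is
\begin{equation}\label{lei}
\int\ov{\tfrac12|u|^2\,\Delta\phi_R+\big(p+\tfrac12|u|^2\big)u\cdot\nb\phi_R}
\;dx\ge0 .
\end{equation}
By \eqref{D} and the Poincar\'e inequality, the $L^1$ norm of $p$ on
$\T\times\{R<|x|<2R\}$, modulo functions of $t$, is $o(R^4)$. Also
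$w\cdot\nb\phi_R$ is $O(R^{-4})$ and has zero integral in $x$. Hence the left
side of \eqref{lei} equals $I_R+o(1)$, where
\[
I_R=\int\Big(\tfrac12|v|^2\Delta\phi_R
+\big(\bar p+\tfrac12|v|^2\big)v\cdot\nb\phi_R\Big)dx .
\]
Since $\int_{S_r}P=V(r)-\int_{S_r}v_n^2$, the estimates \eqref{Vbd} and
\eqref{HS} show that $\int P\,\Delta\phi_R\to0$. The identity \eqref{Elim} holds
for every periodic D-solution, and it now gives $I_R\to E_\infty$. Therefore
$E_\infty\ge0$, which proves (i).

The same argument applies to Leray's stationary solutions obtained from invading
domains, since they also satisfy \eqref{lei}.

\subsection{Landau asymptotics}

Assume \eqref{Fsmall} with $\e_3\le1$. Then $d\le\e_3T^{-1/2}$, and \eqref{Kbd}
gives $K\le C\e_3T^{1/2}$. The pair $(v,\bar p)$ is a weak solution of
\eqref{SNS} in $\Omega$ with force $\dv G$, where
\[
G=\bar F-\ov{w\otimes w}\in L^2,\qquad
\norm G_{L^{3/2,\infty}}\le C\big(\e_3+\sqrt{Kd}\,\big)\le C\e_3 .
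\]
Testing with $(1-\phi_R)v$ and letting $R\to\infty$ gives
\[
\norm{\nb v}_2^2+(G,\nb v)=-\lim_{R\to\infty}I_R=-E_\infty\le0 .
\]
By Lemma \ref{KY}, $\norm v_{L^{3,\infty}}\le C\e_3$.

It remains to obtain a pointwise bound. For large $|x_0|$, rescale the ball
$B_{|x_0|/2}(x_0)$ to $B_1$. By \eqref{gest}, the rescaled force satisfies
$|g|\le\e_3$. Suppose that $(1-|x|)|v(x)|$ has a maximum of at least $1$,
attained at $y\in B_1$. Then $|v|\le2|v(y)|$ on the ball of radius
$1/(2|v(y)|)$ about $y$. By Lemma \ref{int}, $|v|\ge\frac12|v(y)|$ on a ball of
radius $c/|v(y)|$. This gives $\norm v_{L^{3,\infty}}\ge c$, which is false for
small $\e_3$.

Thus $|v|\le4$ in $B_{3/4}$, and by interpolation
$\norm v_{L^6(B_{3/4})}\le C\e_3^{1/2}$. In the original variables, Lemma
\ref{int} and \eqref{vtoP} yield \eqref{HM} with $M=C\e_3^{1/2}$. For small
$\e_3$, Theorem \ref{th2} (ii) gives \eqref{Landau}. This proves (ii). \qed

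\end{document}
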